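\documentclass[amsmath,amssymb,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Rotating black holes in de Rham-Gabadadze-Tolley massive gravity: beyond the Newman-Janis algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rotating black holes in de Rham-Gabadadze-Tolley (dRGT) massive gravity with the Minkowski reference metric. We prove that the Newman-Janis algorithm produces no hair in this theory. For an arbitrary analytic seed function, a solution whose St\"uckelberg fields are regular on the horizon is Kerr-Newman-(A)dS, so the St\"uckelberg charge proposed by Li and Yang must vanish. With stationary St\"uckelberg fields, the rotating Kerr-Newman-(A)dS metric is a solution only on two parabolas in the plane of couplings, and we give the fields in closed form. For an open set of the remaining couplings, including $\alpha_3=\alpha_4=0$, we construct rotating hairy black holes to all orders of perturbation theory, as formal power series. The angular momentum and the axisymmetric horizon geometry can be chosen freely, and no rotating member of the family is Kerr-de Sitter.
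\end{abstract}
\maketitle

\emph{Introduction.} This letter treats three questions about the dRGT theory \cite{dRGT} with its original, flat reference metric.

1. Does the Newman-Janis algorithm (NJA) give hairy black holes? Li and Yang \cite{LY1,LY2} applied the NJA \cite{NJ} to a static spherically symmetric (SSS) seed. They obtained the Kerr-Newman-(A)dS metric with $Q^2$ replaced by $Q^2-m^2S^2$, where $S$ is a St\"uckelberg charge. Their reference metric is defined through algebraic equations and is not displayed. However, a metric of the form $\eta_{ab}d\phi^ad\phi^b$ is flat in every gauge, and flatness is a further condition. We show that it forces $S=0$. It also excludes the hair of every other seed function, with no symmetry assumed for the St\"uckelberg fields (Theorem \ref{T1}).

2. For which couplings does the Kerr-Newman-(A)dS black hole exist? Without rotation it exists on an open set of couplings \cite{Koyama,Comelli,BF1}. Babichev and Fabbri \cite{BF2} found the rotating solution when the effective cosmological constant vanishes, and left its de Sitter extension open. Ay\'on-Beato \textit{et al.} \cite{Ayon} obtained Kerr-(A)dS, but with a curved second metric. Fernandez-Sarmiento and Rosen \cite{FR} recently excluded black holes that are Kerr-Schild deformations of the unrescaled reference metric. We prove that, for stationary St\"uckelberg fields, rotation confines the couplings to two parabolas (Theorem \ref{T2}). One is that of Ref.~\cite{BF2}. On the other, whose special role is known from spherical symmetry and linear perturbations \cite{Berezhiani,KA,BF1}, we give an explicit solution (Theorem \ref{T3}).

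3. Can a black hole rotate for the other couplings? Babichev, Brito and Pani \cite{BBP} linearized the theory about the non-bidiagonal Schwarzschild solution and found that the perturbed mass term has very few components. We observe that these are exactly the components which the main equations of Bondi's formalism \cite{Bondi} leave aside. The nonlinear equations can therefore be solved at every order. This gives rotating black holes with infinitely many hair parameters (Theorem \ref{T4}). Theorems \ref{T1}--\ref{T3} concern exact solutions. Theorem \ref{T4} concerns formal series, and we do not prove that they converge.

\emph{The field equation.} We use the signature $(-+++)$ and the action
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R+m^2\big(2e_2(\mathcal K)+6\alpha_3e_3(\mathcal K)+24\alpha_4e_4(\mathcal K)\big)-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\right].
\end{equation}
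Here $m\neq0$, the $e_n$ are the elementary symmetric polynomials, $\mathcal K=1-\gamma$, and $\gamma$ is the principal square root of $g^{-1}f$. The reference metric $f=\eta_{ab}d\phi^ad\phi^b$ is nondegenerate. Put
\begin{equation}
\alpha=1+3\alpha_3,\qquad \beta=3\alpha_3+12\alpha_4,\qquad \mathcal E=\gamma-1 .
\end{equation}
For any matrix $\mathcal E$ define $Y_0=1$ and $Y_n=e_n(\mathcal E)-\mathcal EY_{n-1}$, so that $Y_3=\adj\mathcal E$. The field equation is \cite{KA}
\begin{equation}\label{FE}
G^\mu{}_\nu+m^2X^\mu{}_\nu=8\pi T^\mu{}_\nu,\qquad X=Y_1(\mathcal E)-\alpha Y_2(\mathcal E)+\beta Y_3(\mathcal E).
\end{equation}
The St\"uckelberg equations follow from it by the Bianchi identity.

We need two forms of $X$. First, let $\mathcal E=\mathcal E_\parallel\oplus\mathcal E_\perp$ split into two $2\times2$ blocks. Then
\begin{equation}\label{block}
X|_\parallel=A_\perp+B_\perp(\tr\mathcal E_\parallel-\mathcal E_\parallel),\qquad
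X|_\perp=A_\parallel+B_\parallel(\tr\mathcal E_\perp-\mathcal E_\perp),
\end{equation}
where for each block $A=\tr\mathcal E-\alpha\det\mathcal E$ and $B=1-\alpha\tr\mathcal E+\beta\det\mathcal E$. For scalar blocks $\mathcal E_\parallel=x$, $\mathcal E_\perp=y$, the eigenvalues of $X$ are
\begin{equation}\label{xy}
X_\parallel=x+y-\alpha xy+y\Pi,\qquad X_\perp=x+y-\alpha xy+x\Pi,\qquad \Pi=1-\alpha(x+y)+\beta xy .
\end{equation}
Second, let $x_0$ be a root of $1-2\alpha x_0+\beta x_0^2=0$, and define
\begin{equation}\label{consts}
C=1+x_0,\qquad \sigma=\beta x_0-\alpha,\qquad \Lambda=m^2x_0(2-\alpha x_0),\qquad \mathcal D=\gamma-C .
\end{equation}
Then $\sigma^2=\alpha^2-\beta$. Substituting $\mathcal E=x_0+\mathcal D$ in Eq.~(\ref{FE}) removes the linear term:
\begin{equation}\label{shift}
m^2X=\Lambda+m^2\big[\sigma Y_2(\mathcal D)+\beta Y_3(\mathcal D)\big].
\end{equation}

\emph{SSS solution.} Both $Y_2(\mathcal D)$ and $Y_3(\mathcal D)$ vanish when $\mathcal D$ has rank one. For $C>0$ this gives the known solution \cite{BF1}
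\begin{equation}\label{SSS}
g=-Fdv^2+2dvdr+r^2q_{AB}dx^Adx^B,\qquad \phi^a=C\,(v-r,\ r\,\hat n^i),
\end{equation}
where $q_{AB}$ is the metric of the unit sphere, $\hat n^i$ is the unit radial vector, and
\begin{equation}
F=1-H,\qquad H=\frac{2M}r+\frac{\Lambda r^2}3,\qquad \mathcal D^\mu{}_\nu=-\frac{CH}2\,k^\mu k_\nu,\qquad k=dv .
\end{equation}

\emph{Newman-Janis algorithm.} For the seed function $1-w(r)/r^2-\lambda r^2$, the version of the NJA used in Ref.~\cite{LY1} gives, in ingoing coordinates, $g=g_\parallel+g_\perp$ with
\begin{equation}\label{NJA}
g_\parallel=-\frac{\Delta_r}{\rho^2}k^2+2k\,dr,\qquad
g_\perp=\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dv-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2 .
\end{equation}
Here $k=dv-a\sin^2\theta\,d\varphi/\Xi$, $\rho^2=r^2+a^2\cos^2\theta$, $\Xi=1+\lambda a^2>0$, and
\begin{equation}
\Delta_\theta=1+\lambda a^2\cos^2\theta,\qquad \Delta_r=(r^2+a^2)(1-\lambda r^2)-w(r).
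\end{equation}
The Maxwell potential is $Qr\,k/\rho^2$. The solution of Ref.~\cite{LY1} has $w=2Mr-Q^2+m^2S^2$.

The Einstein tensor of this class is scalar on the two planes $\parallel$ and $\perp$ \cite{Carter,GG}:
\begin{equation}
G_\parallel=-3\lambda-\frac{rw'-w}{\rho^4},\qquad G_\perp=-3\lambda+\frac{rw'-w}{\rho^4}-\frac{w''}{2\rho^2}.
\end{equation}
The corresponding eigenvalues of $8\pi T$ are $-Q^2/\rho^4$ and $Q^2/\rho^4$. Equation (\ref{FE}) thus requires $X$ to be scalar on each plane, with
\begin{equation}\label{req}
m^2X_\parallel=3\lambda+\frac n{\rho^4},\qquad m^2X_\perp=3\lambda-\frac n{\rho^4}+\frac{n'}{2r\rho^2},\qquad n(r)=rw'-w-Q^2 .
\end{equation}

\begin{theorem}\label{T1}
Let $a\neq0$, let $w$ be analytic, and let $r_+>0$ be a zero of $\Delta_r$. Suppose that the metric (\ref{NJA}) solves Eq.~(\ref{FE}) in a neighborhood of the horizon $r=r_+$, with $\phi^a$ and $\gamma$ smooth there. Then $w=2Mr-Q^2$ for a constant $M$. In particular, $S=0$.
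\end{theorem}

\begin{proof}
We must show that $n\equiv0$, so suppose not. From the $\theta$-dependence in Eq.~(\ref{req}) and the analyticity of $n$, neither $X_\parallel$ nor $X_\perp$ is constant on an open set, and $X_\parallel\ne X_\perp$ on a dense set. Since $\gamma$ commutes with $X$, it preserves both planes, and Eq.~(\ref{block}) applies. Denoting traceless parts by a ring, we have
\begin{equation}\label{iso}
B_\perp\mathring{\mathcal E}_\parallel=0,\qquad B_\parallel\mathring{\mathcal E}_\perp=0 .
\end{equation}

\textit{Step 1: both blocks are scalar.} Suppose that $\mathring{\mathcal E}_\parallel\neq0$ and $\mathring{\mathcal E}_\perp=0$ on an open set. Then $\mathcal E_\perp=y$ obeys $1-2\alpha y+\beta y^2=0$, so $X_\parallel=A_\perp$ is locally constant, which is impossible. The same holds with the blocks exchanged. Hence the two traceless parts have the same support, and it suffices to show that $\mathring{\mathcal E}_\perp=0$. On that support, continuity gives
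\begin{equation}\label{AB}
B_\perp=0,\qquad A_\perp=X_\parallel .
\end{equation}
If $\beta=\alpha^2$, then $B=1-\alpha A$. Equation (\ref{AB}) would give $\alpha X_\parallel=1$, so the support is empty.

If $\beta\neq\alpha^2$, Eq.~(\ref{AB}) fixes the trace and determinant of $\mathcal E_\perp$. It yields
\begin{equation}\label{disc}
2\tr\mathring{\mathcal E}_\perp^2=\mathcal Q(X_\parallel),\qquad
\mathcal Q(X)=\frac{(\alpha-\beta X)^2-4(\alpha^2-\beta)(1-\alpha X)}{(\alpha^2-\beta)^2}.
\end{equation}
The numerator has discriminant $16(\alpha^2-\beta)^3$, so all zeros of $\mathcal Q$ are simple.

Take a sphere of constant $v$ and $r$ on which $n\ne0$ and $\mathring{\mathcal E}_\perp\not\equiv0$. On it, $\mathcal Q(X_\parallel)$ is a nonzero analytic function of $\cos^2\theta$ with only simple zeros. Equation (\ref{disc}) holds on the whole sphere. Otherwise, at a boundary point of the support, the left side would have both a vanishing Taylor series and that of $\mathcal Q(X_\parallel)$.

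The left side of Eq.~(\ref{disc}) is nonnegative, so zeros can occur only at the poles and on the equator. A zero at a pole has $|\mathring{\mathcal E}_\perp|\sim\sin\theta$, so it is nondegenerate and has index $\pm1$. If $\mathring{\mathcal E}_\perp$ vanishes on the equator, then $\mathring{\mathcal E}_\perp/\cos\theta$ is smooth and nonzero there. In either case we get a section with at most two zeros, each of index $\pm1$. But the plane $\perp$ projects isomorphically onto the tangent plane of the sphere, and the bundle of traceless symmetric tensors on $S^2$ has Euler number $\pm4$. This contradiction proves that
\begin{equation}\label{fxy}
f=(1+x)^2g_\parallel+(1+y)^2g_\perp .
\end{equation}

\textit{Step 2: $f$ is invariant under $\partial_v$ and $\partial_\varphi$.} The polynomial map (\ref{xy}) has Jacobian $-3$ at the origin. An infinite fiber contains a component of the zero set of the Jacobian, so only finitely many fibers are infinite. As $X_\parallel$ is nowhere locally constant, $(x,y)$ lies in a finite fiber on a dense set. The fiber depends only on $(r,\theta)$, so by continuity $x$ and $y$ are independent of $v$ and $\varphi$.

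\textit{Step 3: $f$ is not flat.} On $r=r_+$ the metric (\ref{fxy}) induces $(1+y)^2g_\perp$. This is degenerate along the Killing field $(r_+^2+a^2)\partial_v+a\Xi\partial_\varphi$. The horizon is therefore a null hypersurface of $f$ with vanishing null second fundamental form; compare Ref.~\cite{DJ}. If $f$ is flat, the Gauss equation shows that a cross-section has zero curvature. For a sphere this contradicts the Gauss-Bonnet theorem.
\end{proof}

Flatness was used only in Step 3. Where $X_\parallel$ and $X_\perp$ are small, Eq.~(\ref{xy}) can be inverted, and Eq.~(\ref{fxy}) gives a reference metric that does support the hair. The constant $S$ is thus a parameter of a curved reference metric.

\emph{Kerr-Newman-(A)dS.} From now on $w=2Mr-Q^2$ with $M>0$, so that $m^2X=3\lambda$. We call the St\"uckelberg fields \emph{stationary} if
\begin{equation}\label{stat}
\phi^0-c_0v,\qquad (\phi^1+i\phi^2)e^{-i(\varphi-\Omega v)},\qquad \phi^3
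\end{equation}
depend only on $r$ and $\theta$, for some constants $c_0\neq0$ and $\Omega$. In the unitary gauge this means that $g$ is invariant under Minkowski time translations and under rotations about one axis.

\begin{theorem}\label{T2}
If Kerr-Newman-(A)dS with $a\neq0$ solves Eq.~(\ref{FE}) with smooth stationary St\"uckelberg fields outside the horizon, then either $\beta=\alpha^2$, or $\lambda=0$ and $\beta=\frac34\alpha^2$.
\end{theorem}

\begin{proof}
Let $\beta\neq\alpha^2$. On the axis, rotational symmetry gives $\mathcal E=\mathcal E_\parallel\oplus y$.

Suppose first that $\mathcal E_\parallel=x$ is scalar along the axis. By Eq.~(\ref{xy}), either $x=y$ solves $3x-3\alpha x^2+\beta x^3=3\lambda/m^2$, or $\Pi=0$ and $x+y-\alpha xy=3\lambda/m^2$. The last two equations fix $x+y$ and $xy$. So $x$ takes finitely many values and is constant. The axis is the fixed surface of an isometry of the flat metric $f$, hence it is flat. But its metric is a constant multiple of $-\Delta_r\,dv^2/(r^2+a^2)+2dvdr$, which is curved.

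Thus $\mathring{\mathcal E}_\parallel\neq0$ at some point of the axis. There $B_\perp=0$, so $y$ is a root $x_0$, and $3\lambda=m^2A_\perp=\Lambda$. If $\lambda=0$, then $\alpha x_0=2$ and $\beta=\frac34\alpha^2$.

It remains to exclude $\lambda\neq0$. By Eq.~(\ref{shift}), $\sigma Y_2(\mathcal D)+\beta Y_3(\mathcal D)=0$ everywhere, with $\sigma\ne0$. Multiplication by $\mathcal D$ gives $\sigma(e_3-\adj\mathcal D)+\beta\det\mathcal D=0$, so $\adj\mathcal D$ is scalar. If it is nonzero, then $\mathcal D$ is scalar and equals $-3\sigma/\beta$. This cannot happen near our point of the axis, where $\mathcal D_\perp=0$. Hence near that point $\mathcal D$ has rank at most two and $Y_2(\mathcal D)=0$.

If the rank were two, we could write $\mathcal D=d_1\,\omega_1\otimes\omega_1+d_2\,\omega_2\otimes\omega_2$. Then $Y_2$ would be a nonzero multiple of $\mathcal B^{\mu\rho}\mathcal B_{\nu\rho}$, with $\mathcal B=*(\omega_1\wedge\omega_2)$. This vanishes only if the plane of $\mathcal B$ is totally null, which is impossible in Lorentzian signature. So $\mathcal D$ has rank at most one, and so does $g-f/C^2$. The appendix shows that this cannot hold on an open set when $a\lambda\ne0$.
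\end{proof}

Both parabolas do carry solutions. Define
\begin{equation}
\bar r^2=\frac{r^2\Delta_\theta+a^2\sin^2\theta}{\Xi},\qquad \bar v=v+\int_r^{\bar r}\frac{dr'}{1-\lambda r'^2}.
\end{equation}
The identity $1-\lambda\bar r^2=(1-\lambda r^2)\Delta_\theta/\Xi$ shows that $\bar v$ extends smoothly across $\lambda r^2=1$.

\begin{theorem}\label{T3}
Let $\alpha\neq0$. Take $\beta=\alpha^2$, $x_0=1/\alpha$, or $\beta=\frac34\alpha^2$, $x_0=2/\alpha$, and assume $C>0$. Set $\lambda=\Lambda/3$, and if $\lambda<0$ assume $|\lambda|a^2\le\frac12$. Then every Kerr-Newman-(A)dS black hole with these parameters solves Eq.~(\ref{FE}) for all $r\geq r_+$, including the future event horizon, with
\begin{equation}\label{fields}
\phi^0=C(\bar v-\bar r),\qquad \phi^1+i\phi^2=\frac{C(r+ia)\sin\theta}{\sqrt\Xi}\,e^{i(\varphi-\lambda av)},\qquad \phi^3=Cr\cos\theta .
\end{equation}
\end{theorem}

\begin{proof}
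For $\beta=\frac34\alpha^2$ we have $\lambda=0$, and this is the solution of Ref.~\cite{BF2}. Let $\beta=\alpha^2$.

We have $g=g_0+wk^2/\rho^2$, where $g_0$ is (A)dS in spheroidal coordinates. The usual change to spherical coordinates \cite{GLPP}, whose spatial part is $\phi^i/C$, gives $g_0=-(1-\lambda\bar r^2)d\bar v^2+2d\bar vd\bar r+\bar r^2d\Omega^2$. Therefore
\begin{equation}
g=\frac f{C^2}+\lambda\bar r^2d\bar v^2+\frac w{\rho^2}k^2 .
\end{equation}
Both $k$ and $d\bar v$ are null for $g_0$, and $k^\mu\partial_\mu=\partial_r$. So $\mathcal M=g^{-1}f/C^2$ has unit determinant, $\mathcal M-1$ has rank at most two, and $\tr\mathcal M=4+\tau$, where
\begin{equation}
\tau=\frac{\lambda w\bar r^2}{\rho^2}(\partial_r\bar v)^2=\frac{\lambda w\,a^4\sin^4\theta}{\rho^2\Xi^2(\bar r+r)^2}.
\end{equation}
The eigenvalues of $\mathcal M$ are $1$, $1$ and the roots of $z^2-(2+\tau)z+1$. Hence the principal root exists and is smooth if $\tau>-4$. In that case $\mathcal D=C(\sqrt{\mathcal M}+1)^{-1}(\mathcal M-1)$ has rank at most two. Since $\sigma=0$, Eq.~(\ref{shift}) gives $m^2X=\Lambda$, as required.

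To check $\tau>-4$, note that $\Delta_r'(r_+)\geq0$ means $r_+^2(1-\lambda a^2-3\lambda r_+^2)\geq a^2+Q^2$. For $\lambda>0$ this implies $\lambda r_+^2<1$. Then $w>0$ for $r\geq r_+$, and $\tau\geq0$. For $\lambda<0$ it implies $r_+^2>a^2/3$. Using $\Delta_r\geq0$ and $\bar r^2-r^2=a^2\sin^2\theta\,(1-\lambda r^2)/\Xi$, we find
\begin{equation}
-\tau\leq\frac{|\lambda|a^2}{\Xi}\,\frac{r^2+a^2}{r^2}\,\frac{\bar r-r}{\bar r+r}<4 .\qedhere
\end{equation}
\end{proof}

\emph{Rotating hairy solution.} We now take $Q=0$ and couplings for which
\begin{equation}\label{open}
\beta<\alpha^2,\qquad C>0,\qquad \Lambda>0 .
\end{equation}
This is an open set. It contains $\alpha_3=\alpha_4=0$, where $C=3/2$ and $\Lambda=3m^2/4$. Let the SSS solution (\ref{SSS}) have an event horizon $r_+$ and a cosmological horizon $r_c>r_+$. By Theorems \ref{T1} and \ref{T2}, the NJA cannot make it rotate with regular stationary St\"uckelberg fields. We use instead the ingoing Bondi form
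\begin{equation}\label{Bondi}
g=-e^{2b}\frac Vr\,dv^2+2e^{2b}dvdr+r^2h_{AB}(dx^A+U^Adv)(dx^B+U^Bdv),\qquad h=q\,e^{c},
\end{equation}
where $c_{AB}$ is symmetric and traceless. All fields are axisymmetric and independent of $v$. We impose
\begin{equation}\label{hor}
b=V=0,\qquad U^A\partial_A=-\Omega_H\partial_\varphi,\qquad c_{AB}=c^H_{AB}\qquad\text{at } r=r_+ .
\end{equation}
Then $r=r_+$ is a Killing horizon of $\partial_v+\Omega_H\partial_\varphi$ with metric $r_+^2q\,e^{c^H}$. Its surface gravity and Komar angular momentum are
\begin{equation}
\kappa_H=\frac{\partial_rV}{2r_+},\qquad J=\frac{r_+^4}{16\pi}\oint h_{\varphi B}\,\partial_rU^B\,d\Omega .
\end{equation}

\begin{theorem}\label{T4}
Assume (\ref{open}). Choose any formal power series $J$, $\Omega_H$ and $c^H_{AB}$ in a parameter $\epsilon$, vanishing at $\epsilon=0$, with finitely many axisymmetric harmonics at each order. Then Eq.~(\ref{FE}) has a formal solution (\ref{Bondi}) with these horizon data and with stationary St\"uckelberg fields, which reduces to (\ref{SSS}) at $\epsilon=0$. Every coefficient is analytic on the whole sphere and for $0<r<\infty$, including both horizons. Moreover:

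(i) if the horizon is not round at first order, the metric is not Einstein;

(ii) the horizon metric can instead be chosen so that $\kappa_H$ is uniform to all orders;

(iii) if $J\neq0$, the solution is not Kerr-de Sitter with parameters that are series in $\epsilon$.
\end{theorem}

\begin{proof}
Write the coefficient of $\epsilon^N$ in $\phi^a$ as $\xi^\mu\partial_\mu\phi^a_{(0)}$, with $\xi$ axisymmetric and independent of $v$. At order $N$ we must solve the equations linearized about (\ref{SSS}), with a source built from lower orders. By induction the source is analytic in $r>0$ and has finitely many harmonics. We show that all ten equations can be solved for any such source.

\textit{Step 1: the mass term.} Let $s_{\mu\nu}$ be the variation of $f/C^2-g$. Expand the square root in powers of $g^{-1}f/C^2-1$, whose background value $-Hk^\mu k_\nu$ is nilpotent. This gives $\delta\mathcal D^\mu{}_\nu=\frac C2s^\mu{}_\nu$, up to terms with a factor $k^\mu$ or $k_\nu$. Those terms drop out of $Y_2=\frac12\delta^{\mu\rho\kappa}_{\nu\lambda\tau}\mathcal D^\lambda{}_\rho\mathcal D^\tau{}_\kappa$ by antisymmetry, and $\delta Y_3=0$. Hence the variation of $m^2X-\Lambda$, with lowered indices, is
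\begin{equation}
\Sigma_{\mu\nu}=\zeta\left[s_{rr}g_{\mu\nu}+(\tr s)k_\mu k_\nu-k_\mu s_{r\nu}-k_\nu s_{r\mu}\right],\qquad \zeta=\tfrac14m^2\sigma C^2H .
\end{equation}
Its only nonzero components are
\begin{equation}\label{Sigma}
\Sigma_{AB}=\zeta r^2q_{AB}s_{rr},\qquad \Sigma_{vA}=-\zeta s_{rA},\qquad \Sigma_{vv}=\zeta r^{-2}q^{AB}s_{AB}.
\end{equation}
For $\Lambda=0$ this is the structure found in Ref.~\cite{BBP}. Under (\ref{open}), $\zeta$ has no zero for $r>0$.

\textit{Step 2: the metric.} By Eq.~(\ref{Sigma}), $\xi$ is absent from the $rr$, $rA$, $rv$ and traceless $AB$ equations. These are Bondi's six main equations \cite{Bondi,MW,CC}. For the order-$N$ coefficients they read
\begin{align}
\partial_rb&=\mathcal S_1,\label{B1}\\
\partial_r(r^4\partial_rU_A)+r^2D^B\partial_rc_{AB}&=\mathcal S_A,\label{B2}\\
\partial_r\big(r^2F\partial_rc_{AB}-2r^2D_{\langle A}U_{B\rangle}\big)&=\mathcal S_{AB},\label{B3}\\
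2\partial_rV-D^AD^Bc_{AB}-r^{-2}\partial_r(r^4D_AU^A)&=\mathcal S_2 .\label{B4}
\end{align}
Here $D_A$ is the derivative of $q$, and angle brackets denote the symmetric traceless part. We integrate Eq.~(\ref{B1}) first, with $b(r_+)=0$, and have moved the terms in $b$ into the other sources.

For a polar or axial vector harmonic $e_A$ with $\ell\geq2$, put $U_A=U(r)e_A$ and $c_{AB}=2c(r)D_{\langle A}e_{B\rangle}$. Then $D^Bc_{AB}=-Lc\,e_A$, with $L=(\ell-1)(\ell+2)>0$. Integrating Eq.~(\ref{B3}) from $r_+$ gives $U=Fz+U_*$, where $z=c'$ and $U_*$ is a known analytic function with $U_*(r_+)=0$. Equation (\ref{B2}) becomes
\begin{equation}\label{ode}
\big(r^4(Fz)'\big)'-Lr^2z=\text{a known analytic function}.
\end{equation}
Its only singular points in $r>0$ are $r_+$ and $r_c$, and both are regular with exponents $0$ and $-1$. The solutions analytic at either point thus form a line in the two-dimensional affine space of solutions on $(r_+,r_c)$.

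The two lines are not parallel. Indeed, a homogeneous solution analytic at both points satisfies
\begin{equation}
\int_{r_+}^{r_c}\Big[r^4\big((Fz)'\big)^2+Lr^2Fz^2\Big]dr=0,
\end{equation}
and so vanishes. The lines therefore meet in exactly one solution, which is analytic for all $r>0$. We recover $c$ from $c'=z$ and its prescribed value at $r_+$.

For $\ell=1$ there is no $c_{AB}$, and Eq.~(\ref{B2}) is solved by two integrations. The value $U(r_+)$ is fixed by Eq.~(\ref{hor}). The axial part of $U'(r_+)$ is fixed by $J$, and its polar part is free. Finally, Eq.~(\ref{B4}) gives $V$ with $V(r_+)=0$.

\textit{Step 3: the St\"uckelberg fields.} Four equations remain: $vv$, $vA$ and the trace of $AB$. Since the metric coefficient is now known and $\zeta\ne0$, they determine $s_{rr}$, $s_{rA}$ and $q^{AB}s_{AB}$ algebraically through Eq.~(\ref{Sigma}). The metric variation does not contribute to these components in the gauge (\ref{Bondi}), so
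\begin{equation}
s_{rr}=2\partial_r\xi^v,\qquad s_{rA}=r^2q_{AB}\partial_r\xi^B+D_A\xi^v,\qquad q^{AB}s_{AB}=4r\xi^r+2r^2D_A\xi^A .
\end{equation}
The first two relations give $\xi^v$ and $\xi^A$ by integration in $r$, and the third gives $\xi^r$. All are analytic for $r>0$, which completes the induction.

\textit{Step 4: the three properties.} At first order the sources vanish. Let $J_1$, $\Omega_1$ and $c^H_{AB}$ denote the first-order data, and let $\delta K=\frac12D^AD^Bc^H_{AB}$ be the change in the Gaussian curvature of $h$. With the polar $\ell=1$ constant set to zero, the solution is
\begin{gather}
b=0,\qquad c_{AB}=c^H_{AB},\qquad \delta V=(r-r_+)\delta K,\qquad U^\varphi=-\Omega_1+2J_1\Big(\frac1{r_+^3}-\frac1{r^3}\Big),\label{first}\\
\xi^v=0,\qquad \xi^A=-\frac{r_+}2D^A\delta K\int_{r_+}^r\frac{dr}{r^4\zeta},\qquad \xi^r=-\frac r2D_A\xi^A-\frac{r-r_+}{8r^2\zeta}D^2\delta K .
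\end{gather}
The nonzero components of $G+\Lambda g$ at this order are
\begin{equation}\label{hair}
(G+\Lambda g)_{vA}=-\epsilon\,\frac{r_+}{2r^2}D_A\delta K,\qquad (G+\Lambda g)_{vv}=\epsilon\,\frac{r-r_+}{2r^3}D^2\delta K .
\end{equation}
This proves (i).

The homogeneous solution (\ref{first}) can be added at any order, and it shifts $\kappa_H$ by $\delta K/2r_+$. Here $\delta K$ is an arbitrary combination of harmonics with $\ell\geq2$. By Eq.~(\ref{B4}), the polar $\ell=1$ part of $U'(r_+)$ shifts the $\ell=1$ part of $\kappa_H$. So the nonuniform part of $\kappa_H$ can be cancelled at each order, which proves (ii).

For (iii), suppose that a formal change of coordinates preserving the stationary axisymmetric form turns $g$ into Kerr-de Sitter. Then $a\neq0$ because $J\neq0$. On the axis $\mathring{\mathcal E}_\parallel\ne0$, and everywhere $\mathcal D\neq-3\sigma/\beta$, because both statements hold at order zero. The rank argument in Theorem \ref{T2} is then pointwise linear algebra, valid over the ordered field of real Laurent series in $\epsilon$. It shows that $g-f/C^2$ has rank one. The last paragraph of the appendix excludes this.
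\end{proof}

\emph{Conclusion.} With the Minkowski reference metric, the NJA yields only Kerr-Newman-(A)dS. With stationary St\"uckelberg fields it does so only for $\beta=\alpha^2$ or $\beta=\frac34\alpha^2$. For the self-accelerating couplings (\ref{open}), rotating black holes nevertheless exist to all orders, and they necessarily depart from Kerr-de Sitter. They also admit infinitely many hair parameters. Equation (\ref{hair}) shows that this hair is a steady flux of energy and momentum in the mass term, with zero net energy flux through each sphere.

Several problems remain. We have not shown that the series converge, and we have imposed no falloff condition at large $r$. The ingoing chart covers the future event horizon and the past cosmological horizon, and we make no claim about the other two. The construction does not cover $\Lambda<0$, where $\zeta$ has a zero outside the horizon. Theorem \ref{T2} leaves open Kerr-de Sitter with non-stationary St\"uckelberg fields. Finally, the stability of these solutions and the strong coupling of this branch \cite{FR} need separate study.

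\appendix
\section{Kerr-Newman-(A)dS is not a stationary rank-one deformation of flat space}

Let $a\lambda M\neq0$. We use the Boyer-Lindquist time $t$ and the angle $\psi=\varphi_{\rm BL}-\lambda at$. Then
\begin{equation}
g=-N^2dt^2+P^2(d\psi-\omega dt)^2+g_{(2)},\qquad g_{(2)}=\rho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big),
\end{equation}
where the first two terms equal
\begin{equation}
-(1-\lambda\bar r^2)dt^2+\frac{(r^2+a^2)\sin^2\theta}\Xi d\psi^2+\frac w{\rho^2\Xi^2}(\Delta_\theta dt-a\sin^2\theta\,d\psi)^2 .
\end{equation}
After a shift of the constant $\Omega$, the fields (\ref{stat}) give
\begin{equation}
f/C^2=-\kappa(dt+dT)^2+R^2(d\tilde\psi+d\Phi)^2+dR^2+dZ^2,\qquad \tilde\psi=\psi-\Omega t .
\end{equation}
Here $\kappa>0$ is constant, and $T$, $R$, $\Phi$, $Z$ are functions of $(r,\theta)$.

Suppose that $g-f/C^2$ has rank at most one on an open set. Its $tt$ component in the coordinates $(t,\tilde\psi)$ is $W=\kappa-N^2+P^2(\omega-\Omega)^2$. Neither $W$ nor $\kappa-N^2$ vanishes identically, by Eq.~(\ref{asym}) below. On a smaller open set we can therefore write
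\begin{equation}
g-f/C^2=W(dt+p\,d\tilde\psi+\vartheta)^2,
\end{equation}
with $\vartheta$ a one-form in $(r,\theta)$. The $(t,\tilde\psi)$ components give $Wp=-P^2(\omega-\Omega)$ and $R^2=P^2(\kappa-N^2)/W$. The mixed components give $W\vartheta=\kappa\,dT$ and $Wp\,\vartheta=-R^2d\Phi$. Combining these with the $(r,\theta)$ components, we obtain
\begin{gather}
d\Phi=\kappa u\,dT,\qquad g_{(2)}-dR^2-\mathcal A\,dT^2=dZ^2,\label{red}\\
u=\frac{\omega-\Omega}{\kappa-N^2},\qquad \mathcal A=\frac{\kappa N^2}{\kappa-N^2}.
\end{gather}

The first equation in (\ref{red}) implies $du\wedge dT=0$. The determinant of the second gives
\begin{equation}
\mathcal A\big(|dT|^2-|dT\wedge dR|^2\big)=1-|dR|^2,
\end{equation}
with norms taken in $g_{(2)}$. The right side is not identically zero, as we see below, so $dT\ne0$ on an open set. There $du=\chi\,dT$ with $d\chi\wedge dT=0$. Consequently
\begin{equation}\label{key}
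du\wedge d\Theta=0,\qquad \Theta=\chi^2=\frac{\mathcal A\big(|du|^2-|du\wedge dR|^2\big)}{1-|dR|^2}.
\end{equation}
The functions $u$ and $\Theta$ are explicit and rational in $r$ and $\cos\theta$. So Eq.~(\ref{key}) holds identically, and we may test it as $r\to\infty$ whether or not the fields extend that far.

To leading order,
\begin{equation}\label{asym}
\kappa-N^2\simeq\frac{\lambda r^2\Delta_\theta}\Xi,\quad P^2\simeq\frac{r^2\sin^2\theta}\Xi,\quad \omega\simeq\frac{2Ma\Delta_\theta}{\Xi r^3},\quad W\simeq\frac{r^2(\lambda\Delta_\theta+\Omega^2\sin^2\theta)}\Xi ,
\end{equation}
and $\mathcal A\simeq-\kappa$. Write $u\simeq u_0(r\nu)^{-j}$ and $R\simeq r\nu\hat R$, where $u_0\neq0$ and $j>0$ are constants and $\nu$, $\hat R$ depend on $\theta$. Then
\begin{equation}
|dR|^2\simeq-\lambda R^2,\qquad |du|^2\simeq-\lambda j^2u^2,\qquad |du\wedge dR|^2\simeq-\lambda j^2u^2\Delta_\theta\nu^2\hat R'^2 ,
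\end{equation}
and so
\begin{equation}
\Theta=\frac{\kappa j^2u_0^2}{(r\nu)^{2j+2}}\big[\mathcal C(\theta)+O(1/r)\big],\qquad \mathcal C=\frac{1-\Delta_\theta\nu^2\hat R'^2}{\hat R^2}.
\end{equation}
The leading term of Eq.~(\ref{key}) requires $\mathcal C$ to be constant. There are two cases.

If $\Omega=0$, then $u\simeq2Ma/(\lambda r^5)$, so $\nu=1$ and $\hat R^2=\sin^2\theta/\Xi$. This gives $\mathcal C=1+\lambda a^2(1+\cos^2\theta)$, which is not constant.

If $\Omega\neq0$, then $j=2$ and $\nu^2=\Delta_\theta/\Xi$. Also $\hat R^2=\sin^2\theta/\Gamma$, where $\Gamma=\Delta_\theta+\Omega^2\sin^2\theta/\lambda$. Using $\hat R'^2=\Xi^2\cos^2\theta/\Gamma^3$, we find
\begin{equation}
\Xi\,\Delta_\theta^2\cos^2\theta=\Gamma^2(\Gamma-\mathcal C\sin^2\theta).
\end{equation}
For constant $\mathcal C$ this is an identity between polynomials in $\cos^2\theta$. The left side is cubic, so $\Gamma$ has degree one, and its root is the double root of the left side. Hence $\Gamma\propto\Delta_\theta$. The two agree on the axis, so $\Gamma=\Delta_\theta$ and $\Omega=0$, a contradiction.

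The same proof applies to formal series in $\epsilon$ about the solution (\ref{SSS}). At order zero, $W=\kappa-N^2=H$, $1-|dR|^2=H\sin^2\theta$ and $dT=(H/F)dr$. These are nonzero off the axis for $r_+<r<r_c$, so every division above is allowed. Equation (\ref{key}) is then an identity between rational functions over the field of Laurent series in $\epsilon$. The two cases use only that $\kappa$, $\lambda$, $M$, $a$ and $\Xi$ are nonzero elements of that field.

\end{document}
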